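# One lemma used twice: a short proof of the Bahsoun–Bose theorem on random intermittent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahsoun and Bose found the sharp asymptotics, almost surely and in $L^1$, of the preimages of $1/2$ under random compositions of two Liverani–Saussol–Vaienti maps. We give a one-page proof for the full parameter range. It rests on one deterministic lemma about convex combinations of the two inverse branches. Applied to the random sequence of branches, the lemma gives almost sure convergence. Applied to the averaged branch, which is concave, it gives $L^1$ convergence through Jensen's inequality. No large deviation estimate is used.

## 1. The theorem

For $\gamma>0$, the Liverani–Saussol–Vaienti map $T_\gamma$ [7] has left branch
$$T_\gamma(x)=x(1+2^\gamma x^\gamma),\qquad 0\le x\le \tfrac12 .$$
We write $T_\gamma^{-1}$ for the inverse of this branch.

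Fix $0<\alpha<\beta<\infty$ and $0<p<1$. Equip $[0,1]$ with Lebesgue measure, and set
$$
(\gamma(\omega),\varphi\omega)=
\begin{cases}
\bigl(\alpha,\ \omega/p\bigr), & 0\le\omega<p,\\[2pt]
\bigl(\beta,\ (\omega-p)/(1-p)\bigr), & p\le \omega\le1 .
\end{cases}
$$
The random preimages of $1/2$ are
$$x_1(\omega)=\tfrac12,\qquad x_n(\omega)=T_{\gamma(\omega)}^{-1}\bigl(x_{n-1}(\varphi\omega)\bigr).$$
The following is the main result of [1], where $p$ is called $p_1$.

**Theorem** (Bahsoun–Bose [1, Theorem 1.1]). *For all $0<\alpha<\beta<\infty$ and $0<p<1$,*
$$n^{1/\alpha}x_n\longrightarrow \tfrac12(\alpha p)^{-1/\alpha}\qquad\text{almost surely and in }L^1 .$$

### Previous work

The proof in [1] starts from the known asymptotics for a single map [11] and a comparison lemma from [2]. It proves the upper and lower limits separately, using the first to obtain the second. To do so it applies Hoeffding's inequality and the Borel–Cantelli lemma to three triangular arrays. The $L^1$ statement needs a further large deviation estimate, imported from [2, Proposition 4.1]. Bahsoun, Bose and Ruziboev [3, §5] extend this method to other parameter distributions. Gouëzel [5] had earlier treated a related model with a continuously varying parameter.

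Shorter arguments, based on counting the occurrences of the faster maps, appear in Bose–Quas–Tanzi [4, §4], Korepanov–Leppänen [6, §3.1] and Wang [10, §2.1]. These arguments give upper bounds of order $n^{-1/\alpha}$ rather than the limit. Those in [4, 10], which bound the mean, again use exponential tail estimates. Wang also develops finer inverse-branch estimates for regularly varying parameter laws with $\alpha<1$.

### What is new

The contribution is the proof, which makes two simplifications.

1. **The error terms are removed before any probability is used.** They sum to $o(n)$ uniformly over all sequences of maps. The upper and lower limits then follow together from the law of large numbers for coin tossing.
2. **The mean is bounded by one deterministic orbit.** This is the orbit of the average of the two inverse branches. The same lemma gives its asymptotics with the exact constant, so rare sequences of maps never have to be estimated.

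The only probabilistic tools are the strong law, Jensen's inequality and bounded convergence. No result about intermittent maps is quoted. To my knowledge, this is the first proof of the full theorem that uses no concentration inequality. Section 3, which is not needed for the theorem, identifies the exact set of convergence and upgrades $L^1$ to every $L^q$ with $q<\infty$.

The individual devices are classical. Telescoping in the coordinate $y^{-\alpha}$ is the standard treatment of a neutral fixed point (see [8, Part I, Problems 173–174]), and it is also the starting point of [1]. Jensen's inequality is a familiar tool for concave random recursions. Our last step is Scheffé's argument [9], used for the same purpose in [1, 5].

## 2. The proof

In the coordinate $y=2x$, the left branch of $T_\gamma$ becomes $f_\gamma(y)=y+y^{1+\gamma}$. This formula defines an increasing convex bijection of $[0,\infty)$. Hence each of the maps
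$$g_t=t\,f_\alpha^{-1}+(1-t)\,f_\beta^{-1},\qquad 0\le t\le1,$$
is continuous, increasing and **concave**. Since $f_\alpha(y)\ge f_\beta(y)>y$ on $(0,1]$,
$$0<g_t(y)\le g_0(y)<y\qquad(0<y\le1).\tag{1}$$
We write $g_t^k$ for the $k$-th iterate of $g_t$.

**Lemma.** *As $n\to\infty$, uniformly in $t_1,\dots,t_n\in[0,1]$,*
$$\bigl(g_{t_1}\circ\cdots\circ g_{t_n}(1)\bigr)^{-\alpha}=\alpha\,(t_1+\cdots+t_n)+o(n).$$

*Proof.* If $z=f_\gamma^{-1}(y)$, then $z=y-z^{1+\gamma}$, and $y/z=1+z^\gamma\to1$ as $y\to0$. So $f_\gamma^{-1}(y)=y-y^{1+\gamma}(1+o(1))$. Because $\beta>\alpha$, this gives
$$g_t(y)=y\,\bigl(1-ty^\alpha+o(y^\alpha)\bigr)\qquad(y\to0),\tag{2}$$
uniformly in $t$. Raising (2) to the power $-\alpha$ shows that
$$e(t,y):=g_t(y)^{-\alpha}-y^{-\alpha}-\alpha t$$
tends to $0$ as $y\to0$, uniformly in $t$. Since $e$ is continuous on $[0,1]\times(0,1]$, it is also bounded there.

By (1), $g_0^k(1)$ decreases to $0$, the only fixed point of $g_0$. Therefore
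$$\varepsilon_k:=\sup\bigl\{|e(t,y)| : 0\le t\le1,\ 0<y\le g_0^k(1)\bigr\}\longrightarrow0 .$$
Put $y_0=1$ and $y_{k+1}=g_{t_{n-k}}(y_k)$ for $0\le k<n$, so that $y_n=g_{t_1}\circ\cdots\circ g_{t_n}(1)$. By (1) and induction, $y_k\le g_0^k(1)$. Telescoping gives
$$\bigl|y_n^{-\alpha}-1-\alpha(t_1+\cdots+t_n)\bigr|
=\Bigl|\sum_{k=0}^{n-1}e(t_{n-k},y_k)\Bigr|
\le\sum_{k=0}^{n-1}\varepsilon_k=o(n).\qquad\blacksquare$$

**Proof of the Theorem.** Let $\xi_k(\omega)=1$ if $\varphi^{k-1}\omega<p$, and $\xi_k(\omega)=0$ otherwise. The map $\varphi$ has two full affine branches, so the $\xi_k$ are independent Bernoulli variables with mean $p$. By the definition of $x_n$,
$$Y_n:=2x_{n+1}=g_{\xi_1}\circ\cdots\circ g_{\xi_n}(1),\qquad Y_0=1 .$$
It suffices to show that $Z_n:=n^{1/\alpha}Y_n$ tends to $c:=(\alpha p)^{-1/\alpha}$ almost surely and in $L^1$.

*Almost sure convergence.* Apply the Lemma with $t_k=\xi_k$. By the strong law of large numbers, almost surely
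$$Z_n^{-\alpha}=\alpha\,\frac{\xi_1+\cdots+\xi_n}{n}+o(1)\longrightarrow\alpha p .\tag{3}$$
Thus $Z_n\to c$ almost surely.

*Convergence in $L^1$.* We have $Y_n=g_{\xi_1}(Y')$, where $Y'=g_{\xi_2}\circ\cdots\circ g_{\xi_n}(1)$ is independent of $\xi_1$ and has the law of $Y_{n-1}$. Averaging over $\xi_1$ and then applying Jensen's inequality gives
$$\mathbb E\,Y_n=\mathbb E\,g_p(Y_{n-1})\le g_p(\mathbb E\,Y_{n-1}).$$
Since $g_p$ is increasing, induction yields $\mathbb E\,Y_n\le g_p^n(1)$. The identity $|u|=u+2(-u)^+$ now gives
$$\mathbb E\,|Z_n-c|\ \le\ \bigl(n^{1/\alpha}g_p^n(1)-c\bigr)+2\,\mathbb E\,(c-Z_n)^+ .$$
The first term tends to $0$ by the Lemma with $t_k=p$ for all $k$. The second tends to $0$ by bounded convergence, because $0\le(c-Z_n)^+\le c$ and $Z_n\to c$ almost surely. $\blacksquare$

## 3. Two strengthenings

The first describes exactly where convergence holds.

**Corollary 1.** *For every sequence $(\xi_k)\in\{0,1\}^{\mathbb N}$, with $2x_{n+1}=g_{\xi_1}\circ\cdots\circ g_{\xi_n}(1)$,*
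$$n^{1/\alpha}x_n\to\tfrac12(\alpha p)^{-1/\alpha}\quad\Longleftrightarrow\quad\frac{\xi_1+\cdots+\xi_n}{n}\to p .$$
*In particular, the almost sure part of the Theorem holds for every stationary ergodic sequence $(\xi_k)$ with $\mathbb P(\xi_1=1)=p$.*

*Proof.* The equality in (3) holds for every sequence, which gives the equivalence. The last assertion follows from Birkhoff's ergodic theorem. $\blacksquare$

The second comes from repeating the Jensen step in the coordinate $y^q$.

**Corollary 2.** *In the setting of the Theorem, the convergence holds in $L^q$ for every $1\le q<\infty$.*

*Proof.* Let $q$ be a positive integer, and put
$$G(y)=\bigl(p\,g_1(y)^q+(1-p)\,g_0(y)^q\bigr)^{1/q}.$$
The map
$$w\longmapsto f_\gamma(w^{1/q})^q=\sum_{j=0}^q\binom qj\,w^{1+j\gamma/q}$$
is increasing and convex, so its inverse $w\mapsto \bigl(f_\gamma^{-1}(w^{1/q})\bigr)^q$ is concave. The function $H(w)=G(w^{1/q})^q$ is a convex combination of two such inverses, so it is concave too. As before,
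$$\mathbb E\,Y_n^q=\mathbb E\,H(Y_{n-1}^q)\le H(\mathbb E\,Y_{n-1}^q).$$
This says $\|Y_n\|_q\le G(\|Y_{n-1}\|_q)$. Since $G$ is increasing, $\|Y_n\|_q\le a_n:=G^n(1)$.

By (1), $0<G\le g_0$ on $(0,1]$, so $a_n\to0$. By (2), $G(y)=y(1-py^\alpha+o(y^\alpha))$, so $a_{n+1}^{-\alpha}-a_n^{-\alpha}\to\alpha p$. Hence $n^{1/\alpha}a_n\to c$.

Thus $(Z_n)$ is bounded in $L^q$ for every positive integer $q$. It follows that $(|Z_n-c|^r)_n$ is uniformly integrable for every $1\le r<\infty$. Since $Z_n\to c$ almost surely, $Z_n\to c$ in every such $L^r$. $\blacksquare$

## References

[1] W. Bahsoun and C. Bose, *Mixing rates and limit theorems for random intermittent maps*, Nonlinearity 29 (2016), 1417–1433. arXiv:1503.06157.

[2] W. Bahsoun, C. Bose and Y. Duan, *Decay of correlation for random intermittent maps*, Nonlinearity 27 (2014). arXiv:1305.6588.

[3] W. Bahsoun, C. Bose and M. Ruziboev, *Quenched decay of correlations for slowly mixing systems*, Trans. Amer. Math. Soc. 372 (2019). arXiv:1706.04158.

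[4] C. Bose, A. Quas and M. Tanzi, *Random composition of L-S-V maps sampled over large parameter ranges*, Nonlinearity 34 (2021). arXiv:2007.05208.

[5] S. Gouëzel, *Statistical properties of a skew product with a curve of neutral points*, Ergodic Theory Dynam. Systems 27 (2007). arXiv:math/0311193.

[6] A. Korepanov and J. Leppänen, *Improved polynomial rates of memory loss for nonstationary intermittent dynamical systems*, arXiv:2410.20994.

[7] C. Liverani, B. Saussol and S. Vaienti, *A probabilistic approach to intermittency*, Ergodic Theory Dynam. Systems 19 (1999), 671–685.

[8] G. Pólya and G. Szegő, *Problems and Theorems in Analysis I*, Springer, 1972.

[9] H. Scheffé, *A useful convergence theorem for probability distributions*, Ann. Math. Statist. 18 (1947), 434–438.

[10] Q. Wang, *Strong Borel–Cantelli laws and clusters of visits for random intermittent maps*, arXiv:2611.03010.

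[11] L.-S. Young, *Recurrence times and rates of mixing*, Israel J. Math. 110 (1999), 153–188.
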